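\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cA{\mathcal{A}}
\def\sD{\mathsf{D}}
\def\sL{\mathsf{L}}
\def\hM{\widehat{M}}
\def\Aut{\operatorname{Aut}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\fr{\operatorname{fr}}
\def\Int{\operatorname{int}}

\begin{document}

\title[Homology cylinders and regluing a handlebody]
{Realizing nilpotent invariants of homology cylinders by regluing a handlebody}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song determined the images of the extended Johnson homomorphisms on the homology cobordism group of homology cylinders, together with the successive quotients of the Johnson and Milnor filtrations. We give a short proof, for all surfaces with nonempty boundary. The inductive surgery and the linking form in the known argument are replaced by a single regluing of a handlebody. This describes the whole image of the extended Milnor invariant by one equation, from which the successive quotients are read off. The same regluing realizes all values of the extended Orr invariant.
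\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected oriented surface $\Sigma=\Sigma_{g,n}$ with genus $g$ and $n\geq1$ boundary circles. A homology cylinder over $\Sigma$ is a cobordism from $\Sigma$ to itself which homology cannot tell from a product. These objects come from the work of Goussarov~\cite{Go} and Habiro~\cite{Habi}. Their homology cobordism classes form a group $\cH=\cH_{g,n}$, first studied by Garoufalidis and Levine~\cite{GL,Le}.

Put $F=\pi_1(\Sigma)$ and $H=H_1(\Sigma)$, both of rank $r=2g+n-1$. We use a standard basis $x_1,\dots,x_{n-1},m_1,\dots,m_g,l_1,\dots,l_g$ of $F$. The loop $x_i$ goes around the $i$th boundary circle $\partial_i$, and the last circle $\partial_n$, which carries the basepoint, represents
$$\zeta=\prod_i x_i\prod_j[m_j,l_j].$$
Let $H'\subset H$ be the span of the $x_i$. Write $F_1=F$ and $F_{k+1}=[F,F_k]$, let $\bigoplus_k\sL_k(H)$ be the free Lie ring on $H$, and set
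$$\sD_k(H)=\Ker\{[\ ,\ ]\colon H\otimes \sL_k(H)\to \sL_{k+1}(H)\}.$$

We consider three invariants, in the form given to them by Song~\cite{So16,So20}:
\begin{itemize}
\item the extended Johnson homomorphism $\tilde\eta_k\colon\cH\to\Aut(F/F_k)$, with kernel $\cH[k]$;
\item the extended Milnor invariant $\tilde\mu_k\colon\cH\to(F/F_k)^r$, with kernel $\cH(k)$ for $k\geq2$;
\item the extended Orr invariant $\tilde\theta_k\colon\cH(k)\to H_3(F/F_k)$.
\end{itemize}
The set of $0$-framed homology cylinders is denoted by $\cH^0$, and one puts $\cH^0[k]=\cH^0\cap\cH[k]$ and $\cH(1)=\cH^0$. The three theorems below are Theorems 1.1--1.3 of~\cite{So20}. Our contribution is their proof.

\subsection{Extended Johnson homomorphisms}
Let $\Aut_*(F/F_k)$ consist of the automorphisms having a lift $\tilde\phi\in\Aut(F/F_{k+1})$ which fixes $\zeta$ and sends each $x_i$ to a conjugate of itself. For $l>k\geq1$, put
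\begin{align*}
\cK_{l,k}&=\Ker\{\Aut_*(F/F_l)\to\Aut_*(F/F_k)\},\\
\cA_{l,k}&=\{\phi\in\cK_{l,k}\mid \phi(x_i)\equiv x_i \bmod F_{k+1}\text{ for all }i\}.
\end{align*}

\begin{theorem}[Song]\label{thm:Johnson}
For $k\geq1$ we have $\tilde\eta_k(\cH)=\Aut_*(F/F_k)$, and $\tilde\eta_{k+1}$ induces
$$\frac{\cH[k]}{\cH[k+1]}\cong\frac{\cH^0[k]}{\cH^0[k+1]}\cong\cK_{k+1,k},
\qquad \frac{\cH(k)}{\cH^0[k+1]}\cong\cA_{k+1,k}.$$
\end{theorem}

For $k=1$, the quotient $\cH^0/\cH^0[2]$ has to be read as a set of cosets, because $\cH^0$ need not be closed under products (Section~\ref{subsec:first}).

The case $n=1$ is due to Garoufalidis and Levine~\cite{GL} and to Habegger~\cite{Habe}, and the case $g=0$ to Habegger and Lin~\cite{HL}. Song's proof follows~\cite{GL} and has two steps. A short bordism argument gives a $3$-manifold over $F/F_k$ with the right boundary. Its excess homology is then removed by repeated surgeries, in the manner of Kervaire--Milnor~\cite{KM} and Turaev~\cite{Tu}. One first kills the free part. One then reduces the order of the torsion using the linking form, with two cases, one of which creates a new free part. Other proofs for $n=1$ proceed degree by degree: Habegger transfers the problem to the realization theorem for string links, and Kuno and Massuyeau~\cite{KuM} combine surgery formulas with Levine's generators of~$\sD_k(H)$.

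We keep the bordism argument of~\cite{GL} and replace the whole second step. We slide the $1$-handles of a Heegaard splitting until they map trivially to $F/F_k$. This move is borrowed from Dunfield and Thurston's proof \cite[Theorem~6.18]{DT} of Livingston's stabilization theorem~\cite{Li}. The handles now form a handlebody which can be reglued in any way without losing the map. Our observation is that all the attaching circles of the $2$-handles are homologous into the boundary of this handlebody. Hence one symplectic change of basis makes the handles cancel in homology (Lemma~\ref{lem:reglue}).

\subsection{Extended Milnor invariants}
Orr~\cite{Or} counted the independent Milnor invariants of links. The next theorem extends this count to homology cylinders. Let $N_k=\frac1k\sum_{d|k}\varphi(d)\,r^{k/d}$, with $\varphi$ the M\"obius function.

\begin{theorem}[Song]\label{thm:Milnor}
For $k\geq2$, the invariants $\tilde\mu_{k+1}$ and $\tilde\mu_2$ give isomorphisms
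$$\frac{\cH(k)}{\cH(k+1)}\cong\sD_k(H),\quad
\frac{\cH^0[k+1]}{\cH(k+1)}\cong\sD_k(H'),\quad
\frac{\cH^0[2]}{\cH(2)}\times\Z^{n-1}\cong\sD_1(H').$$
In particular, $\cH(k)/\cH(k+1)$ is free abelian of rank $rN_k-N_{k+1}$.
\end{theorem}

In~\cite{So20} this is derived from Theorem~\ref{thm:Johnson}, by turning an element of $\sD_k(H)$ into an automorphism of $F/F_{k+2}$ and correcting a lift of it to $F/F_{k+3}$. We avoid that computation by prescribing the longitudes of the homology cylinder from the start. This gives the full image of $\tilde\mu_k$ (Theorem~\ref{thm:image}), and both theorems follow from it.

\subsection{Extended Orr invariants}
The regluing does not change the class of a closed $3$-manifold in $H_3(F/F_k)$, so it also proves the following. For $n=1$, compare Sakasai~\cite{Sa}.

\begin{theorem}[Song]\label{thm:Orr}
For $k\geq2$, the homomorphism $\tilde\theta_k$ is onto, and it induces
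$$\frac{\cH(k)}{\cH(2k-1)}\cong H_3(F/F_k),\quad
\frac{\cH(k)}{\cH(k+1)}\cong\Coker\{H_3(F/F_{k+1})\to H_3(F/F_k)\}.$$
\end{theorem}

To identify the kernel of $\tilde\theta_k$ we use Igusa and Orr's computation of $H_3(F/F_k)$, as Song does. It is used nowhere else.

\subsection{Organization}
Section~\ref{sec:def} fixes the definitions and lists the results we quote. Section~\ref{sec:image} states the realization theorem and two lemmas. The proofs are in Section~\ref{sec:proofs}.

Homology has integer coefficients, and $[a,b]=aba^{-1}b^{-1}$. All manifolds are compact and oriented. Homology cobordisms may be taken smooth or topological.

\section{Definitions and known results}\label{sec:def}

\subsection{Homology cylinders}
Let $2\Sigma=\Sigma\cup_\partial(-\Sigma)$ be the double of $\Sigma$, and let $i_\pm\colon\Sigma\to2\Sigma$ be the inclusions of its halves. A \emph{marked $3$-manifold} is a connected $3$-manifold $M$ with an oriented identification $\partial M=2\Sigma$. It is a \emph{homology cylinder} if $H_*(M,i_+\Sigma)=H_*(M,i_-\Sigma)=0$. The product $MN$ is formed by gluing $i_-\Sigma\subset M$ to $i_+\Sigma\subset N$. Homology cylinders $M$ and $N$ are equal in $\cH$ when $M\cup_{2\Sigma}(-N)$ bounds a $4$-manifold $W$ with $H_*(W,M)=H_*(W,N)=0$.

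\subsection{Extended Johnson homomorphisms and Milnor invariants}
Write $x_i=p_i\partial_ip_i^{-1}$, where $p_i$ is a path from the basepoint to $\partial_i$. The \emph{longitudes} are the elements
$$\lambda_i=i_+(p_i)\,i_-(p_i)^{-1},\quad
\lambda_j'=i_+(m_j)^{-1}i_-(m_j),\quad
\lambda_j''=i_+(l_j)^{-1}i_-(l_j)$$
of $\pi_1(2\Sigma)$, and $\lambda$ denotes the $r$-tuple they form. Omitting $i_+$ from the notation, we have
\begin{equation}\label{eq:long}
i_-(x_i)=\lambda_i^{-1}x_i\lambda_i,\qquad i_-(m_j)=m_j\lambda'_j,\qquad i_-(l_j)=l_j\lambda''_j.
\end{equation}

Let $M$ be a homology cylinder. By Stallings' theorem~\cite{St}, both $i_+$ and $i_-$ induce isomorphisms $F/F_k\to\pi_1(M)/\pi_1(M)_k$. So there is a \emph{unique} homomorphism $\rho_k\colon\pi_1(M)\to F/F_k$ for which $\rho_k i_+$ is the quotient map. By definition, $\tilde\eta_k(M)$ is the automorphism induced by $\rho_ki_-$, and $\tilde\mu_k(M)=\rho_k(\lambda)$. If $\tilde\mu_k(M)=(\alpha_i,\beta_j,\gamma_j)$, then \eqref{eq:long} gives
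\begin{equation}\label{eq:eta}
\tilde\eta_k(M)\colon\quad x_i\mapsto\alpha_i^{-1}x_i\alpha_i,\quad m_j\mapsto m_j\beta_j,\quad l_j\mapsto l_j\gamma_j.
\end{equation}
Each longitude of $MN$ is the product of the corresponding longitudes of $M$ and $N$. Thus, entry by entry,
\begin{equation}\label{eq:product}
\tilde\mu_k(MN)=\tilde\mu_k(M)\cdot\tilde\eta_k(M)\bigl(\tilde\mu_k(N)\bigr).
\end{equation}
In other words, $(\tilde\mu_k,\tilde\eta_k)$ is a homomorphism to a semidirect product. For $k\geq2$ its kernel is $\cH(k)$, which is therefore normal in $\cH$.

\subsection{Framings}\label{subsec:framing}
If $\tilde\mu_2(M)=(\alpha_i,\beta_j,\gamma_j)$, let $\fr(M)\in\Z^{n-1}$ have as $i$th entry the exponent sum of $x_i$ in $\alpha_i$. Then $\cH^0=\fr^{-1}(0)$. By \eqref{eq:product},
$$\fr(NM)=\fr(N)+\fr(M)\qquad\text{for }N\in\cH[2],\ M\in\cH.$$
So $\cH^0[l]$ is a subgroup for $l\geq2$, and the fibers of $\tilde\eta_l|_{\cH^0}$ are the cosets $\cH^0[l]M$. For $i<n$, the Dehn twist along $\partial_i$ acts trivially on $F$, and the framing of its mapping cylinder is the $i$th basis vector up to sign. Multiplying by such cylinders shows that $\tilde\eta_l(\cH^0)=\tilde\eta_l(\cH)$.

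\subsection{Extended Orr invariants}
Let $X_k=K(F/F_k,1)$, and fix $e\colon\Sigma\to X_k$ inducing the quotient map. The closure $\hM$ of a marked $3$-manifold is the closed manifold $M/(i_+(z)\sim i_-(z))$. For $M\in\cH(k)$ with $k\geq 2$ we have $\rho_k(\lambda)=1$, so $\rho_k$ is induced by a map $f\colon M\to X_k$ with $fi_+=fi_-=e$. It descends to $\hM$, and $\tilde\theta_k(M)=f_*[\hM]$. These maps glue under products and, by Stallings' theorem, extend over homology cobordisms. Hence $\tilde\theta_k$ is a homomorphism on $\cH(k)$.

\subsection{Quoted results}
Besides Stallings' theorem, we use four textbook facts.
\begin{enumerate}
\item[(A)] The graded Lie ring $\bigoplus F_k/F_{k+1}$ is $\bigoplus\sL_k(H)$. It embeds in the tensor algebra of $H$, and $\sL_k(H)$ has rank $N_k$ \cite[Chapter~5]{MKS}.
\item[(B)] For $k\geq2$, Hopf's formula \cite[II.5]{Br} gives a natural isomorphism $H_2(X_k)\cong F_k/F_{k+1}$. So $H_2(X_{k+1})\to H_2(X_k)$ is zero.
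\item[(C)] For a CW complex $X$ and $d\leq3$, the natural map $\Omega_d(X)\to H_d(X)$ from oriented bordism is an isomorphism~\cite{CF}.
\item[(D)] Each automorphism of $H_1(\Sigma_{q,1})$ preserving the intersection form is induced by a diffeomorphism fixing the boundary pointwise \cite[Chapter~6]{FM}.
\end{enumerate}
For the kernel in Theorem~\ref{thm:Orr}, we also need a result of Igusa and Orr \cite[Sections~5 and~6]{IO}.
\begin{enumerate}
\item[(E)] For $k\geq2$, the group $H_3(X_k)$ is free abelian of rank $\sum_{i=k}^{2k-2}(rN_i-N_{i+1})$, and $H_3(X_{2k-1})\to H_3(X_k)$ is zero.
\end{enumerate}

\section{Images under the invariants}\label{sec:image}

\subsection{The boundary equation}
For an $r$-tuple $t=(\alpha_i,\beta_j,\gamma_j)$ in a group equipped with a homomorphism from $F$, put
$$w(t)=\prod_i\alpha_i^{-1}x_i\alpha_i\prod_j[m_j\beta_j,\,l_j\gamma_j].$$
Multiplying the entries of $t$ by central elements does not change $w(t)$. Hence a tuple $t\in(F/F_k)^r$ determines $w(t)$ as an element of $F/F_{k+1}$.

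\begin{theorem}\label{thm:image}
For $k\geq2$,
$$\tilde\mu_k(\cH)=\{t\in(F/F_k)^r\mid w(t)=\zeta\text{ in }F/F_{k+1}\}.$$
\end{theorem}

The homology cylinders are supplied by the following lemma.

\begin{lemma}\label{lem:reglue}
Let $k\geq2$. Let $M$ be a marked $3$-manifold, and let $f\colon M\to X_k$ be a map such that $fi_+$ induces the quotient map $F\to F/F_k$. Then there is a handlebody $V\subset\Int M$ such that
\begin{enumerate}
\item after a homotopy rel $\partial M$, the map $f$ is constant on $V$, and
\item $M'=(M-\Int V)\cup_hV$ is a homology cylinder for some orientation-preserving diffeomorphism $h$ of $\partial V$.
\end{enumerate}
In particular, extending $f|_{M-\Int V}$ by a constant gives a map $f'\colon M'\to X_k$ which equals $f$ on $2\Sigma$.
\end{lemma}

\subsection{Free Lie algebras}
The only algebra needed for the successive quotients is the next lemma; compare \cite[Lemmas~4.4 and~5.2(1)]{So20}. We obtain it from cyclic symmetry, which goes back to Milnor's work on link invariants~\cite{Mi}.

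\begin{lemma}\label{lem:cyclic}
Let $k\geq1$.
\begin{enumerate}
\item If $B\subset H$ is spanned by part of the basis, then $\sD_k(H)\cap(B\otimes\sL_k(H))=\sD_k(B)$.
\item If $x_i$ has exponent sum zero in $\alpha\in F$ and $[x_i,\alpha]\in F_{k+1}$, then $\alpha\in F_k$.
\end{enumerate}
\end{lemma}

\subsection{The first level}\label{subsec:first}
The following example explains our reading of Theorem~\ref{thm:Johnson} for $k=1$, and is not used later. Take $(g,n)=(1,2)$ and write $H$ additively. For $k=2$, the equation of Theorem~\ref{thm:image} is
$$x\wedge\alpha+(m+\beta)\wedge(l+\gamma)=m\wedge l.$$
Its solutions $(m,0,x)$ and $(l,-x,0)$ are realized by $0$-framed cylinders $M$ and $N$. By \eqref{eq:eta} and \eqref{eq:product}, the first entry of $\tilde\mu_2(MN)$ is $m+l+x$, so $\fr(MN)=1$. Thus $\cH^0$ is not always a subgroup, although it is treated as one in \cite[Section~3.1]{So20}. By Section~\ref{subsec:framing}, the cosets of $\cH^0[2]$ in $\cH^0$ still correspond bijectively to the elements of $\cH/\cH[2]$. We give them the resulting group structure.

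\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:reglue}]
Choose a Heegaard splitting of $M$ as a cobordism from $i_+\Sigma$ to $i_-\Sigma$. That is, build $M$ from a collar $\Sigma\times[0,1]$ of $i_+\Sigma=\Sigma\times0$ by attaching $1$-handles and then $2$-handles. The two ends have the same Euler characteristic, so there is the same number $q$ of each.

Put the feet of the $1$-handles in $\Delta\times1$, for a disk $\Delta\subset\Int\Sigma$ joined to the basepoint by a fixed path. Each core, closed up in $\Delta\times 1$, gives an element of $\pi_1(M)$. Dragging one foot around a loop in $\Sigma\times1$ multiplies this element by the class of the loop. Since $F\to F/F_k$ is onto, we can arrange that all $q$ elements die in $F/F_k$. Then $f$ is null-homotopic on the handlebody
$$V=(\Delta\times[\tfrac12,1])\cup(1\text{-handles}),$$
and homotopy extension gives~(1).

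Let $S$ be the level surface between the $1$-handles and the $2$-handles, and let $T=S\cap V\cong\Sigma_{q,1}$. Choose a symplectic basis $(a_s,b_s)_{s\leq q}$ of $H_1(T)$ in which the $b_s$ are the belt circles of the $1$-handles. As $S$ is $\Sigma$ with $\Delta$ replaced by $T$, there is an orthogonal splitting
$$H_1(S)=H\oplus H_1(T).$$
By (1), the map $f_*\colon H_1(S)\to H_1(X_k)=H$ is the first projection. The attaching circles $c_1,\dots,c_q\subset S$ of the $2$-handles bound disks in $M$, so $f_*$ kills them. Therefore \emph{their classes lie in $H_1(T)$}.

These classes are half of a symplectic basis. Indeed, the circles $c_s$ are disjoint, and their complement in $S$ is connected because $i_-\Sigma$ is. So there are $d_u\in H_1(S)$ with $c_s\cdot d_u=\delta_{su}$. Project the $d_u$ to $H_1(T)$, and then replace each $d_u$ by $d_u+\sum_{s<u}(d_s\cdot d_u)c_s$. This makes $(c_s,d_s)_{s\leq q}$ a symplectic basis of $H_1(T)$.

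By (D), there is a diffeomorphism $h$ of $T$ fixing $\partial T$ with $h_*c_s=a_s$ for all $s$. Extend it by the identity to $\partial V$. The manifold $M'$ has the same collar and $1$-handles as $M$, but its $2$-handles are attached along the circles $h(c_s)$. The handle chain complex of $(M',i_+\Sigma)$ is thus $\Z^q\to\Z^q$ with matrix
$$h_*c_s\cdot b_u=a_s\cdot b_u=\delta_{su}.$$
Hence $H_*(M',i_+\Sigma)=0$, and by duality $H_*(M',i_-\Sigma)\cong H^{3-*}(M',i_+\Sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
Apply van Kampen's theorem to $2\Sigma$. Gluing the halves along $\partial_n$ imposes $i_-(\zeta)=i_+(\zeta)$. Gluing along $\partial_i$ for $i<n$ adds the generator $\lambda_i$ and the first relation in \eqref{eq:long}. Eliminating the generators of $i_-(F)$ by \eqref{eq:long} leaves
\begin{equation}\label{eq:double}
\pi_1(2\Sigma)=\langle F,\lambda\mid w(\lambda)=\zeta\rangle .
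\end{equation}
For a homology cylinder $M$, applying $\rho_{k+1}$ to this relation shows that $\tilde\mu_k(M)$ solves the equation.

Conversely, let $t$ be a solution. By \eqref{eq:double}, the quotient map of $F$ extends to a homomorphism $\pi_1(2\Sigma)\to F/F_{k+1}$ sending $\lambda$ to a lift of $t$. The associated composite $2\Sigma\to X_{k+1}\to X_k$ is zero on $H_2$ by (B). By (C), it extends over a $3$-manifold bounded by $2\Sigma$, which is connected once closed components are discarded. By Lemma~\ref{lem:reglue}, it then extends to a map $f'\colon M'\to X_k$ on a homology cylinder. The homomorphism induced by $f'$ is $\rho_k$, by the uniqueness of $\rho_k$. So $\tilde\mu_k(M')=t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cyclic}]
(1) Let $z$ run over the basis of $H$, and suppose that $\sum z\otimes u_z$ lies in the left side. In the tensor algebra $\sum zu_z=\sum u_zz$, so the polynomial $\sum zu_z$ is invariant under cyclic rotation of words. All its words begin with a letter in $B$, and hence all their letters are in $B$. So each $u_z$ is fixed by the map induced by the coordinate projection $H\to B$, which means that $u_z\in\sL_k(B)$. The other inclusion is clear.

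(2) Suppose $\alpha\in F_s$ with $s<k$, and let $u\in\sL_s(H)$ be its class. Then $x_i\otimes u\in\sD_s(H)$, so $u\in\sL_s(\Z x_i)$ by (1). This group is zero if $s\geq2$, and if $s=1$ then $u=0$ by the assumption on the exponent sum. Thus $\alpha\in F_{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Johnson}]
The assertion on the image is trivial for $k=1$, so let $k\geq 2$. The lift $\tilde\eta_{k+1}(M)$ of $\tilde\eta_k(M)$ fixes $\zeta$, and it conjugates each $x_i$ by \eqref{eq:eta}. Conversely, let $\phi\in\Aut_*(F/F_k)$ have the lift $\tilde\phi$. Write $\tilde\phi$ in the form \eqref{eq:eta}, and let $t$ be the tuple $(\alpha_i,\beta_j,\gamma_j)$ modulo $F_k$. Then $w(t)=\tilde\phi(\zeta)=\zeta$. By Theorem~\ref{thm:image}, $t=\tilde\mu_k(M)$ for some $M$, and $\tilde\eta_k(M)=\phi$ by \eqref{eq:eta}.

Now let $l>k\geq1$. By the above and Section~\ref{subsec:framing}, $\tilde\eta_l$ maps both $\cH$ and $\cH^0$ onto $\Aut_*(F/F_l)$. The preimages of $\cK_{l,k}$ are $\cH[k]$ and $\cH^0[k]$ by definition. For $M\in\cH^0[k]$ we have $\tilde\mu_k(M)=(\alpha_i,1,1)$, and $\tilde\eta_l(M)\in\cA_{l,k}$ exactly when each $\alpha_i$ commutes with $x_i$ modulo $F_{k+1}$. By Lemma~\ref{lem:cyclic}(2), this says that each $\alpha_i$ is trivial in $F/F_k$. So the preimage of $\cA_{l,k}$ in $\cH^0$ is $\cH(k)$; in particular $\cH^0[k+1]\subset\cH(k)$. Taking $l=k+1$ and passing to the fibers of $\tilde\eta_{k+1}$ gives the isomorphisms.
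\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Milnor}]
Identify a tuple $t=(\alpha_i,\beta_j,\gamma_j)\in(F_k/F_{k+1})^r$ with
$$\sum_i x_i\otimes\alpha_i+\sum_j(m_j\otimes\gamma_j-l_j\otimes\beta_j)\in H\otimes\sL_k(H).$$
Suppose that $k\geq2$, or that $k=1$ and all $\beta_j,\gamma_j$ are trivial. In $F/F_{k+2}$ the subgroup $F_{k+1}/F_{k+2}$ is central and $[\beta_j,\gamma_j]=1$, so
$$\alpha_i^{-1}x_i\alpha_i=x_i[x_i,\alpha_i],\qquad
[m_j\beta_j,l_j\gamma_j]=[m_j,l_j][m_j,\gamma_j][\beta_j,l_j].$$
Hence $\zeta^{-1}w(t)\in\sL_{k+1}(H)$ is the image of $t$ under the bracket. By Theorem~\ref{thm:image},
\begin{equation}\label{eq:linear}
t\in\tilde\mu_{k+1}(\cH)\iff t\in\sD_k(H).
\end{equation}

Let $k\geq2$. Elements of $\cH(k)$ act trivially on $H$, hence on $F_k/F_{k+1}$. By \eqref{eq:product}, $\tilde\mu_{k+1}$ is a homomorphism on $\cH(k)$. Its kernel is $\cH(k+1)$, and its image is $\sD_k(H)$ by \eqref{eq:linear}. The rank follows from (A), since the bracket is onto. By \eqref{eq:eta}, the subgroup $\cH^0[k+1]$ of $\cH(k)$ is defined by the triviality of all $\beta_j$ and $\gamma_j$. Its image is therefore $\sD_k(H)\cap(H'\otimes\sL_k(H))$, which is $\sD_k(H')$ by Lemma~\ref{lem:cyclic}(1).

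In the same way, $\cH[2]$ is defined by the triviality of all $\beta_j$ and $\gamma_j$ in $H$, and $\tilde\mu_2$ is a homomorphism on it. So \eqref{eq:linear} and Lemma~\ref{lem:cyclic}(1) give $\cH[2]/\cH(2)\cong\sD_1(H')$. This is the group of symmetric integer matrices of size $n-1$, and $\fr$ is the diagonal. Splitting off the diagonal gives the last isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Orr}]
By (C), a class $y\in H_3(X_k)$ is represented by a map from a closed connected $3$-manifold $Y$. Map the product cylinder $E$ to $X_k$ through $e\colon\Sigma\to X_k$, and form the connected sum $f\colon M=E\mathbin{\#}Y\to X_k$. Since $H_3(\Sigma)=0$, we have $f_*[\hM]=y$. Lemma~\ref{lem:reglue} gives a homology cylinder $M'$ with $f'i_+=f'i_-=e$, so $M'\in\cH(k)$. The classes of the two closures in $H_3(X_k)=H_3(X_k,\mathrm{pt})$ are both represented by the same map $(\hM-\Int V,\partial V)\to(X_k,\mathrm{pt})$. Thus $\tilde\theta_k(M')=y$, and $\tilde\theta_k$ is onto.

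For $l\geq k$, the restriction of $\tilde\theta_k$ to $\cH(l)$ is $\tilde\theta_l$ followed by the natural map. Since $\tilde\theta_l$ is onto,
\begin{equation}\label{eq:theta}
\tilde\theta_k(\cH(l))=\operatorname{Im}\{H_3(X_l)\to H_3(X_k)\}.
\end{equation}
By (E), we get a surjection $\cH(k)/\cH(2k-1)\to H_3(X_k)$. By Theorem~\ref{thm:Milnor}, its source is an iterated extension of the free abelian groups $\sD_i(H)$ for $k\leq i\leq2k-2$. So the source is torsion-free and polycyclic, and by (E) it has the same Hirsch length as the target. The kernel is therefore finite, hence trivial. This is the first isomorphism. As $\cH(k+1)\supset\cH(2k-1)$, the second follows from \eqref{eq:theta} with $l=k+1$.
\end{proof}

\begin{thebibliography}{MKS}

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

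\bibitem[DT]{DT} N. M. Dunfield and W. P. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. \textbf{73} (2005), 173--203.

\bibitem[Go]{Go} M. Goussarov, \emph{Finite type invariants and $n$-equivalence of 3-manifolds}, C. R. Acad. Sci. Paris S\'er. I \textbf{329} (1999), 517--522.

\bibitem[Habe]{Habe} N. Habegger, \emph{Milnor, Johnson, and tree level perturbative invariants}, preprint, 2000.

\bibitem[HL]{HL} N. Habegger and X.-S. Lin, \emph{On link concordance and Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. \textbf{30} (1998), 419--428.

\bibitem[Habi]{Habi} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

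\bibitem[IO]{IO} K. Igusa and K. E. Orr, \emph{Links, pictures and the homology of nilpotent groups}, Topology \textbf{40} (2001), 1125--1166.

\bibitem[KM]{KM} M. A. Kervaire and J. W. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem[KuM]{KuM} Y. Kuno and G. Massuyeau, \emph{Generalized Dehn twists on surfaces and homology cylinders}, arXiv:1902.02592.

\bibitem[Le]{Le} J. Levine, \emph{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. \textbf{1} (2001), 243--270.

\bibitem[Li]{Li} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. \textbf{32} (1985), 249--255.

\bibitem[MKS]{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem[Mi]{Mi} J. Milnor, \emph{Isotopy of links}, Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

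\bibitem[Or]{Or} K. E. Orr, \emph{Homotopy invariants of links}, Invent. Math. \textbf{95} (1989), 379--394.

\bibitem[Sa]{Sa} T. Sakasai, \emph{Homology cylinders and the acyclic closure of a free group}, Algebr. Geom. Topol. \textbf{6} (2006), 603--631.

\bibitem[So16]{So16} M. Song, \emph{Invariants and structures of the homology cobordism group of homology cylinders}, Algebr. Geom. Topol. \textbf{16} (2016), 899--943.

\bibitem[So20]{So20} M. Song, \emph{Homology cobordism group of homology cylinders and invariants related to lower central series}, arXiv:2012.13165.

\bibitem[St]{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem[Tu]{Tu} V. G. Turaev, \emph{Nilpotent homotopy types of closed 3-manifolds}, Lecture Notes in Math. \textbf{1060}, Springer, 1984, 355--366.

\end{thebibliography}

\end{document}
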